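\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\chains}{N}
\DeclareMathOperator{\sign}{sign}

\title[Axioms for the $E_\infty$-structure on cochains]{An axiomatic characterization of the $E_\infty$-structure on simplicial cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
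We prove that, over any commutative ring, exactly one acyclic operad of natural cochain operations is irreducible and free: the surjection operad of McClure--Smith and Berger--Fresse.
The axioms determine the operad and its action exactly, with no homotopies involved.
In arity two we recover Medina-Mardones's characterization of Steenrod's cup-$i$ products.
We also characterize a family of cup-$(p,i)$ products at every odd prime, give a closed formula for it, and characterize the cup-$i$ products of cubical sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steenrod's cup-$i$ products \cite{Ste47} are the binary members of a much larger family.
To a sequence $(u_0,\dots,u_m)$ taking all the values $1,\dots,r$, McClure--Smith \cite{MS03} and Berger--Fresse \cite{BF04} associate a cochain operation with $r$ inputs.
It is computed by cutting the vertices of a simplex into $m+1$ overlapping intervals and handing the $t$-th interval to the input $u_t$.
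The sequences
\[
(1,2), \qquad (1,2,1), \qquad (1,2,1,2), \qquad \dots
\]
give $\smile_0, \smile_1, \smile_2, \dots$, and all these operations together span an $E_\infty$-operad, the \emph{surjection operad} $\cX$.

The operations of higher arity produce the reduced powers at odd primes and account for the Cartan and Adem relations.
By a theorem of Mandell \cite{Man06}, the whole structure determines the homotopy type of a nilpotent space of finite type.

By acyclic models, all natural $E_\infty$-structures on cochains are homotopic, so homotopy theory gives no reason to prefer these formulas.
They are nevertheless the ones used in explicit work, such as the cochain proofs of the Cartan and Adem relations \cite{Med20b,BMM21}.
For binary operations modulo $2$ this preference was explained by Medina-Mardones \cite{Med18}.
He showed that Steenrod's formulas are, up to isomorphism, the only non-zero, irreducible and free cup-$i$ products.
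He pointed out that there is no such characterization at odd primes, even for $p=3$, and raised the same question for cubes.

In this work we characterize the entire $E_\infty$-structure, over any commutative ring.
Each term of a cochain formula uses each vertex of the simplex a certain number of times.
We call a formula \emph{irreducible} if these numbers are all positive, and \emph{free} if they determine the term.
Our main theorem says that $\cX$ is the only acyclic operad of natural operations spanned by irreducible and free formulas.
No operad or resolution is chosen in advance.
The indexing by surjections, the freeness of the symmetric group actions, and the strict associativity of the cup product all follow from the axioms.

The proof passes through a second characterization, which applies to one formula at a time.
An operation belongs to $\cX$ if and only if it and its boundary are compatible with degeneracies term by term (Theorem~\ref{t:recognition}).

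We then answer the questions about odd primes and cubes.
For every odd prime $p$, exactly one family of mod $p$ cup-$(p,i)$ products is compatible with degeneracies term by term, is linear over $0$-cochains in its first input, and commutes with suspension (Theorem~\ref{t:odd}).
It has a closed formula, and for $p=3$ it is the family of Kaufmann and Medina-Mardones \cite{KM21}.
For cubical sets, the axioms of \cite{Med18}, with irreducibility read as transversality, single out one isomorphism class of cup-$i$ products (Theorem~\ref{t:cubes}).

\subsection*{Related work}

Irreducibility and freeness are adapted from \cite{Med18}.
Irreducibility is unchanged.
Freeness is strengthened by letting the symmetric group act separately at each vertex, and Section~\ref{s:binary} shows that the two versions agree in the setting of that paper.
Another uniqueness statement for binary operations, in terms of higher Bruhat orders, is due to Laplante-Anfossi and Williams \cite{LW23}.

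In higher arity, Brumfiel and Morgan \cite{BM23} recover the action of $\cX$ recursively from explicit contractions, and prove uniqueness theorems for maps built in this way.
There the complexes $\cX(r)$ and their bases are part of the input.
We use their contraction argument in Section~\ref{s:odd}.

A second family of cup-$(p,i)$ products was constructed by Cantero-Mor\'an and Medina-Mardones \cite{CM24}, who emphasize augmented simplices and suspension.
We do not compare it with ours.
Explicit cubical formulas appear in \cite{KP16,KM22}.

\subsection*{Outline}

Section~\ref{s:statement} states the axioms and the main theorem.
Section~\ref{s:reformulation} rewrites operations as linear functionals on a free algebra, and Section~\ref{s:existence} checks the axioms for $\cX$.
Sections~\ref{s:irreducibility} and~\ref{s:freeness} draw the consequences of irreducibility and freeness, and Section~\ref{s:proof} completes the proof.
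Section~\ref{s:independence} discusses the independence of the axioms.
Odd primes are treated in Section~\ref{s:odd}, and simplicial and cubical cup-$i$ products in Section~\ref{s:binary}.

\section{Operads of cochain operations}\label{s:statement}

Fix a non-zero commutative ring $k$.
We write $\chains(X)$ for the chains of a semi-simplicial set $X$ with coefficients in $k$.
The basis elements of $\chains(\Delta^n)$ are the non-empty subsets of $[n]=\{0,\dots,n\}$.
We describe all operations on chains, and obtain those on cochains by duality.

\subsection{Natural operations}

An \emph{operation} of arity $r\geq 0$ and degree $i \in \mathbb{Z}$ is a natural linear map $\theta \colon \chains(X) \to \chains(X)^{\ot r}$ of degree $i$.
Its boundary is
\[
D\theta = \bd\theta - (-1)^i \theta\bd .
\]
The composite $\theta \circ_l \theta'$ applies $\theta'$ to the $l$-th factor of $\theta$, and the symmetric group permutes the factors.
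This makes the operations into a differential graded operad $\cZ$.
The augmentation $\eps \colon \chains(X) \to k$, dual to the unit cochain, is an operation of arity $0$.

By the Yoneda lemma, an operation is the same as an arbitrary family of chains
\[
\theta[n] \in \big(\chains(\Delta^n)^{\ot r}\big)_{n+i}, \qquad n \geq 0 .
\]
A \emph{summand} of $\theta$ is a basis element $F_1 \ot \dots \ot F_r$ with non-zero coefficient in some $\theta[n]$.

An \emph{operad of cochain operations} is a differential graded suboperad $\cO \subseteq \cZ$ with $\cO(0) = k\eps$.

\subsection{Axioms}

The \emph{multiplicity} of a vertex $j \in [n]$ in $F_1 \ot \dots \ot F_r$ is the number of factors containing $j$.
An operation $\theta$ is \emph{irreducible} if, for every $n$,
\[
\boxed{\text{every vertex has positive multiplicity in every summand of } \theta[n].}
\]
Equivalently, the factors of a summand never lie in a common proper face.
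It is \emph{free} if, for every $n$,
\[
\boxed{\text{summands of } \theta[n] \text{ with the same multiplicity at each vertex are equal.}}
\]
Equivalently, no summand is carried to a different one by permuting the factors independently at each vertex.

An operad of cochain operations $\cO$ is \emph{irreducible} if all its operations of positive arity are, and \emph{free} if it is spanned by free operations.
It is \emph{acyclic} if, for every $r$, the map $\cO(r) \to \cO(0) \cong k$ that applies $\eps$ to all factors is a quasi-isomorphism.
Every $E_\infty$-operad with a faithful, unital and natural action on cochains is acyclic in this sense.
Actions that are not faithful are treated in Corollary~\ref{c:unfaithful}.

\subsection{Main Theorem}

\textit{There is exactly one acyclic, irreducible and free operad of cochain operations, namely the surjection operad $\cX$.
Its free operations of positive arity are the scalar multiples of the interval cut operations \eqref{e:cut}.}

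\section{Reformulation}\label{s:reformulation}

A basis element $F_1 \ot \dots \ot F_r$ lists the vertices belonging to each factor.
We will instead list the factors containing each vertex.
This turns the boundary of operations into the transpose of a derivation.

\subsection{Words}

Let $r \geq 1$ and $R = \{1,\dots,r\}$.
Let $\cA$ be the free graded associative $k$-algebra with one generator $x_A$ of degree $|A|-1$ for each subset $A \subseteq R$.
We write $x_{l_0 \dots l_q} = x_{\{l_0,\dots,l_q\}}$ when $l_0 < \dots < l_q$, and extend this notation so that it is alternating in the indices.
Define a derivation $d$ of degree $1$ by
\begin{equation}\label{e:derivation}
d x_{l_0 \dots l_q} = \sum_{l \in R} x_{l\, l_0 \dots l_q},
\qquad
d x_\emptyset = \sum_{l \in R} x_l - 1 .
\end{equation}

A \emph{word} is a monomial $w = x_{A_0} \cdots x_{A_n}$, and the sets $A_j$ are its \emph{columns}.
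It is \emph{covering} if the union of its columns is $R$.
The covering words span an ideal $J \subset \cA$ that is closed under $d$.
The rule
\[
A_j = \{ l \in R : j \in F_l \}
\]
identifies the basis elements of $\chains(\Delta^n)^{\ot r}$ with the covering words having $n+1$ columns.
We regard summands as words in this way.
The multiplicity of the vertex $j$ is $|A_j|$.

\subsection{Operations, dually}

\begin{lemma}\label{l:dual}
The operations of arity $r$ and degree $i$ can be identified with the linear functionals $\pair{\theta}{-}$ on the part of $J$ of degree $i+r-1$, in such a way that:
\begin{enumerate}
\item $\pair{\theta}{w}$ is the coefficient of the word $w$ in $\theta$ up to a sign, which is $+$ for $w = x_R$;
\item $\pair{D\theta}{w} = \pair{\theta}{dw}$;
\item $\pair{\sigma\theta}{\sigma w} = \sign(\sigma)\pair{\theta}{w}$ for every permutation $\sigma$ of $R$.
\end{enumerate}
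\end{lemma}

\begin{proof}
Let $\chains'$ be $\chains$ with all degrees raised by one and the same differential.
Define $\theta' \colon \chains' \to (\chains')^{\ot r}$ by multiplying the coefficient of $F_1 \ot \dots \ot F_r$ in $\theta[n]$ by
\[
(-1)^{(r-1)n + \sum_l (l-1)\dim F_l}.
\]
This is the usual operadic suspension.
It raises degrees by $r-1$, commutes with $D$, and twists the symmetric group action by the sign.

Let $\Lambda(S)$ be the exterior algebra on a set $S$ of generators of degree one, with the derivation sending each generator to $1$.
Then $\chains'(\Delta^n)$ is the quotient of $\Lambda(v)^{\ot (n+1)}$ by the span of $1$, and $\chains'(\Delta^n)^{\ot r}$ is a quotient of
\[
\Lambda(R \times [n]) \cong \Lambda(R)^{\ot (n+1)}.
\]
For $A = \{l_0 < \dots < l_q\}$, possibly empty, define linear maps $e, f_A \colon \Lambda(v) \to \Lambda(R)$ by
\[
e(1) = 1, \quad e(v) = 0, \qquad f_A(1) = 0, \quad f_A(v) = l_0 \wedge \dots \wedge l_q .
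\]
Their boundaries are $De = -f_\emptyset$ and $Df_A = \sum_t (-1)^t f_{A \setminus l_t}$.

For a non-empty word $w = x_{A_0} \cdots x_{A_m}$, let $\Phi_w$ be the sum of all $(n+1)$-fold tensor products obtained by inserting copies of $e$ into $f_{A_0} \ot \dots \ot f_{A_m}$.
As $n$ varies this induces a natural operation on $\chains'$.
It has $w$ as its only summand if $w$ is covering, and it is zero otherwise.
Define the pairing by $\theta' = \sum_w \pair{\theta}{w}\, \Phi_w$, a sum over covering words that is finite on each simplex.
Properties (1) and (3) are immediate.
By the Leibniz rule, the coefficient of $\Phi_{w'}$ in $D\Phi_w$ is the coefficient of $w$ in $dw'$, which is (2).
\end{proof}

\section{Existence}\label{s:existence}

\subsection{Interval cuts}

A sequence $u = (u_0,\dots,u_m)$ in $R$ is \emph{non-degenerate} if consecutive entries are distinct.
It is a \emph{surjection} if, in addition, it takes every value in $R$.
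We write $d_t u$ for the result of deleting the entry $u_t$.
The \emph{interval cut operation} of a surjection $u$ has degree $m+1-r$ and is given by
\begin{equation}\label{e:cut}
\theta_u[n] = \sum_{0 = n_0 \leq \dots \leq n_{m+1} = n} \pm\, F_1 \ot \dots \ot F_r,
\qquad
F_l = \bigcup_{u_t = l} \{n_t, \dots, n_{t+1}\},
\end{equation}
where the sum is restricted to the cuts for which each of these unions is disjoint.

We use the following facts from \cite{MS03,BF04}.
For suitable signs, the $\theta_u$ together with $\eps$ span an acyclic operad of cochain operations $\cX$, and
\begin{equation}\label{e:boundary}
D\theta_u = \sum_t \pm\, \theta_{d_t u},
\end{equation}
summed over those $t$ for which $d_t u$ is a surjection.

\begin{lemma}\label{l:blocks}
The word $x_{A_0} \cdots x_{A_n}$ is a summand of $\theta_u$ if and only if $u$ can be divided into $n+1$ consecutive blocks, each beginning at the entry where the previous one ends, so that the $j$-th block lists the elements of $A_j$ without repetition.
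Its coefficient is then $\pm 1$.
\end{lemma}

\begin{proof}
Given a cut, let the $j$-th block consist of the indices of the intervals containing $j$.
Exactly one interval contains both $j$ and $j+1$, and we obtain a bijection between cuts and divisions into blocks.
The unions in \eqref{e:cut} are disjoint exactly when no block repeats a value.
In that case the $j$-th block has $|A_j|$ entries, so different cuts give different words.
\end{proof}

\begin{theorem}\label{t:existence}
The operad $\cX$ is acyclic, irreducible and free.
\end{theorem}

\begin{proof}
Acyclicity was recalled above.
Blocks are non-empty, so $\theta_u$ is irreducible.
A division into blocks is determined by the sizes of the blocks, so $\theta_u$ is free.
\end{proof}

\subsection{Test words}

The \emph{test word} of a surjection $u$ is the signed word
\[
w_u = x_{u_0}\, x_{u_0 u_1}\, x_{u_1}\, x_{u_1 u_2} \cdots x_{u_{m-1} u_m}\, x_{u_m}.
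\]
By Lemma~\ref{l:blocks}, it is a summand of $\theta_v$ exactly when $v = u$.
In particular the $\theta_u$ are linearly independent over $k$.
We fix the overall sign of $\theta_u$ by requiring $\pair{\theta_u}{w_u} = 1$.

\section{Irreducibility}\label{s:irreducibility}

\subsection{Inserting a column}

Throughout, $P$ and $Q$ denote words, possibly empty.
In arity two the next identity appears in \cite{Med18}, in the proof that irreducible cup-$i$ constructions respect degeneracies.

\begin{lemma}\label{l:insertion}
If $\theta$ and $D\theta$ are irreducible and $PQ$ is covering, then
\[
\pair{\theta}{PQ} = \sum_{l \in R} \pair{\theta}{P x_l Q}.
\]
In particular, if $PQ$ is a summand of $\theta$, then so is $P x_l Q$ for some $l$.
\end{lemma}

\begin{proof}
We have $0 = \pair{D\theta}{P x_\emptyset Q} = \pair{\theta}{d(P x_\emptyset Q)}$.
The terms in which $d$ acts on $P$ or $Q$ keep an empty column, so $\theta$ vanishes on them.
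The remaining term is $\pm P(\sum_l x_l - 1)Q$.
\end{proof}

\subsection{Spinal operations}

Call an operation \emph{spinal} if, in every summand of every $\theta[n]$, each edge $\{j,j+1\}$ is contained in some factor.
In terms of words, adjacent columns always intersect.
A spinal operation of positive arity is irreducible.

The codegeneracy identifying $j$ and $j+1$ annihilates $F_1 \ot \dots \ot F_r$ in normalized chains exactly when some factor contains both vertices.
Thus a spinal operation is natural for simplicial sets, and it is so term by term, with no cancellation among summands.

\begin{theorem}\label{t:recognition}
An operation $\theta$ of positive arity belongs to $\cX$ if and only if $\theta$ and $D\theta$ are spinal.
In that case $\theta = \sum_u \pair{\theta}{w_u}\, \theta_u$.
\end{theorem}

\begin{proof}
Consecutive blocks share an entry, so all operations in $\cX$ are spinal by Lemma~\ref{l:blocks}.

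Conversely, let $\theta$ and $D\theta$ be spinal.
After subtracting the finite sum $\sum_u \pair{\theta}{w_u}\theta_u$, we may assume that $\theta$ vanishes on all test words.
We must show that $\theta = 0$.

Let $A \neq \emptyset$ and $b \notin A$, and suppose that $P x_A x_b Q$ is covering.
This word has disjoint adjacent columns, so $\pair{\theta}{d(P x_A x_b Q)} = 0$.
The only terms of $d(P x_A x_b Q)$ on which $\theta$ can be non-zero are those in which these two columns have come to intersect.
Hence
\begin{equation}\label{e:rewrite}
\pair{\theta}{P\, x_{A \cup b}\, x_b\, Q} = \pm \sum_{a \in A} \pair{\theta}{P\, x_A\, x_{ab}\, Q}.
\end{equation}

Suppose $\theta \neq 0$, and choose a summand minimizing $\sum_j \max(|A_j| - 2,\, 0)$.
Assume it has a column $C$ with $|C| \geq 3$.
By Lemma~\ref{l:insertion} we can insert a column $\{b\}$ after $C$ and still have a summand, and $b \in C$ because $\theta$ is spinal.
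Equation~\eqref{e:rewrite} with $A = C \setminus b$ then gives a summand for which the sum is smaller, a contradiction.
So all columns of our summand have one or two elements.

Using Lemma~\ref{l:insertion} again, insert a singleton on both sides of every column with two elements.
Adjacent singletons in a summand are equal, so the same lemma gives $\pair{\theta}{P x_a x_a Q} = \pair{\theta}{P x_a Q}$, and repeated singletons can be merged.
We arrive at a summand
\[
x_{u_0}\, x_{B_1}\, x_{u_1} \cdots x_{B_m}\, x_{u_m},
\qquad |B_t| = 2, \quad u_{t-1}, u_t \in B_t .
\]
For $a \neq b$, Equation~\eqref{e:rewrite} with $A = \{a\}$ gives
\[
\pair{\theta}{P\, x_b\, x_{ab}\, x_b\, Q} = \pm \pair{\theta}{P\, x_b\, x_a\, x_{ab}\, Q} = 0 .
\]
Therefore $u_{t-1} \neq u_t$ and $B_t = \{u_{t-1}, u_t\}$ for all $t$.
The summand is covering, so $u$ is a surjection and the summand is $\pm w_u$.
This contradicts our assumption.
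\end{proof}

\subsection{A model for the signs}\label{ss:model}

This subsection is needed only in Sections~\ref{s:odd} and~\ref{s:binary}.
Let $E$ be the normalized chain complex of the simplicial set of all sequences in $R$.
Its basis consists of the non-degenerate sequences, and $\bd u = \sum_t (-1)^t d_t u$.
The dual $\Omega$ of $E$ is a differential graded algebra under the cup product.
Its dual basis elements multiply by $e_{(\dots,a)}\, e_{(b,\dots)} = \delta_{ab}\, e_{(\dots,a,\dots)}$.
Define an algebra map $\pi \colon \cA \to \Omega$ by
\[
\pi(x_\emptyset) = 0,
\qquad
\pi(x_{l_0 \dots l_q}) = \sum_{\sigma} \sign(\sigma)\, e_{(l_{\sigma(0)}, \dots, l_{\sigma(q)})}.
\]
It commutes with the differentials, because the first formula in \eqref{e:derivation} is the coboundary of alternating cochains and $\sum_l e_{(l)} = 1$.

For $c \in E$, consider the operation $w \mapsto \pi(w)(c)$.
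It is spinal, and its boundary is the operation associated with $\bd c$.
Since $\pi(w_u) = e_u$, Theorem~\ref{t:recognition} shows that it equals $\theta_u$ when $c$ is a surjection $u$, and that it is zero when $c$ is a sequence omitting a value.
We may therefore denote it by $\theta_c$, and we have
\begin{equation}\label{e:model}
\pair{\theta_c}{w} = \pi(w)(c), \qquad D\theta_c = \theta_{\bd c}, \qquad \sigma\theta_c = \sign(\sigma)\, \theta_{\sigma c}.
\end{equation}
The resulting description of $\cX(r)$ as a shifted quotient of $E$ is known; see \cite{AJ13,BM23}.

\section{Freeness}\label{s:freeness}

In this section $\cO$ is an irreducible and free operad of cochain operations, not necessarily acyclic.

\begin{theorem}\label{t:free}
Every operation in $\cO$ is spinal.
Consequently $\cO \subseteq \cX$.
\end{theorem}

\begin{proof}
We prove the following statement, in all arities at once, by induction on $s \geq 1$.
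\begin{quote}
$(\ast_s)$ No summand of an operation in $\cO$ has a column $A$ with $|A| = s$ adjacent to a column $\{b\}$ with $b \notin A$.
\end{quote}
Since $\cO$ is spanned by free operations, it suffices to check $(\ast_s)$ for a free $\theta \in \cO$.
Lemma~\ref{l:insertion} applies to $\theta$ because $\cO$ is irreducible and closed under $D$.

For $s = 1$, let $P x_a x_b Q$ be a summand of $\theta$.
Inserting a column on either side gives summands $P x_l x_a x_b Q$ and $P x_a x_b x_{l'} Q$.
They have the same multiplicities, so they are equal.
Comparing the middle singletons gives $a = b$.

Let $s \geq 2$, and suppose that $P x_A x_b Q$ is a summand of $\theta$ with $|A| = s$ and $b \notin A$.
The case in which $\{b\}$ is on the left is symmetric.
By insertion we obtain a summand
\[
w = P\, x_a\, x_A\, x_b\, Q .
\]
Choose $l \in A$, taking $l = a$ if $a \in A$.
The set $A' = A \setminus l$ has $s-1$ elements and contains neither $a$ nor $b$.
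Put
\[
w' = P\, x_a\, x_{A'}\, x_b\, Q .
\]
We claim that $w$ is the only summand of $\theta$ obtained from $w'$ by adding one element to one column.
If that column is $A'$, the result has the same multiplicities as $w$, so freeness applies.
If it is another column, then $A'$ remains adjacent to at least one of the singletons $\{a\}$ and $\{b\}$, which $(\ast_{s-1})$ forbids.

If $w'$ is covering, the claim and Lemma~\ref{l:dual} give
\[
\pair{D\theta}{w'} = \pair{\theta}{dw'} = \pm\pair{\theta}{w} \neq 0 .
\]
If it is not, then $w'$ is a covering word for $R \setminus l$.
Its coefficient in $\theta \circ_l \eps$ is a signed sum of the coefficients in $\theta$ of the words obtained by adding $l$ to one column of $w'$.
By the claim, this is again $\pm\pair{\theta}{w}$.
In both cases $w'$ is a summand of an operation in $\cO$, contradicting $(\ast_{s-1})$.
This completes the induction.

Now let $P x_A x_B Q$ be a summand of an operation in $\cO$.
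Some $P x_A x_l x_B Q$ is also a summand, and the statements $(\ast_s)$ give $l \in A \cap B$.
Thus all operations in $\cO$ are spinal.
So are their boundaries, which lie in $\cO$, and Theorem~\ref{t:recognition} gives $\cO \subseteq \cX$.
\end{proof}

\begin{corollary}\label{c:ideals}
The free operations of positive arity in $\cX$ are the scalar multiples of the $\theta_u$.
Hence, for $r \geq 1$, there are ideals $I_u \subseteq k$ such that
\[
\cO(r) = \bigoplus_u I_u\, \theta_u .
\]
\end{corollary}

\begin{proof}
All test words of a given degree have multiplicities $(1,2,1,\dots,2,1)$.
So at most one of them is a summand of a free operation.
\end{proof}

We regard any non-empty non-degenerate sequence as a surjection onto its set of values, relabeled in increasing order.

\begin{lemma}\label{l:subsequence}
If $v$ is a non-empty non-degenerate subsequence of a surjection $u$, then $I_u \subseteq I_v$.
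\end{lemma}

\begin{proof}
Suppose $v \neq u$.
We first find $t$ such that $d_t u$ is non-degenerate and still contains $v$.
Choose an embedding of $v$ in $u$ whose first omitted position $t$ is as small as possible.
If $d_t u$ were degenerate, we would have $u_{t-1} = u_{t+1}$.
Position $t-1$ is used and $v$ is non-degenerate, so position $t+1$ would be omitted.
Using it in place of $t-1$ would contradict the choice of embedding.

By induction we may therefore assume $v = d_t u$.
If the value $l = u_t$ occurs in $v$, then $\theta_v$ has coefficient $\pm 1$ in $D\theta_u$.
This follows from \eqref{e:boundary}, since deleting different entries of a non-degenerate sequence gives different sequences.
If $l$ does not occur in $v$, then applying $\eps$ to the $l$-th factor of \eqref{e:cut} retains the cuts whose $t$-th interval is a point, and these are the cuts for $v$.
So $\theta_u \circ_l \eps$ is an element of $\cX$ with the same summands as $\theta_v$ and coefficients $\pm 1$, and it equals $\pm\theta_v$.
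In both cases $I_u \subseteq I_v$.
\end{proof}

\section{Main proof}\label{s:proof}

Let $\cO$ be acyclic, irreducible and free.
By Theorem~\ref{t:existence} and Corollary~\ref{c:ideals}, it remains to show that $I_u = k$ for every surjection $u$.
In arity one this holds because $\cO$ contains the identity.

\subsection{Arity two}

There are two surjections of degree $i$, namely $a_i = (1,2,1,\dots)$ and $b_i = (2,1,2,\dots)$, each with $i+2$ entries.
By symmetry they have the same ideal, which we call $I_i$.
We have $I_0 = k$ because $\cO(2) \to k$ is onto.

Suppose $I_i = k$.
Then $D\theta_{a_{i+1}} = \pm\theta_{a_i} \pm \theta_{b_i}$ is a cycle of $\cO(2)$ that maps to zero in $k$.
By acyclicity it is the boundary of an element of $\cO(2)$, so its coefficients lie in $I_{i+1}$.
Hence $I_{i+1} = k$, and $\cO(2) = \cX(2)$.

\subsection{Higher arity}\label{ss:higher}

This step uses only the equality $\cO(2) = \cX(2)$ and the results of Section~\ref{s:freeness}.
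Let $v = (v_0,\dots,v_m)$ be a surjection of arity $r \geq 3$, and put $n = 2m$.
We have $\theta_{a_n}[n] = \pm [n] \ot [n]$.
Composing $r-1$ copies of $\theta_{a_n}$ gives an operation $\theta \in \cO(r)$ with $\theta[n] = \pm [n]^{\ot r}$, that is,
\[
\pair{\theta}{x_R^{\,n+1}} = \pm 1 .
\]
Expanding $\theta$ in the basis $\theta_u$ shows that $k = \sum I_u$, where $u$ runs over the surjections for which $x_R^{\,n+1}$ is a summand of $\theta_u$.

By Lemma~\ref{l:blocks}, such a $u$ consists of $n+1$ blocks, each listing all of $R$.
The blocks numbered $0, 2, \dots, 2m$ are disjoint, and choosing $v_t$ in block $2t$ exhibits $v$ as a subsequence of $u$.
Lemma~\ref{l:subsequence} gives $I_u \subseteq I_v$ for all these $u$, so $I_v = k$.
This proves the main theorem. \qed

\subsection{The $E_n$-filtration}

For $n \geq 1$, let $\cX_n \subset \cX$ be spanned by $\eps$ and the $\theta_u$ for which $u$ has no subsequence $(a,b,a,\dots)$ with $a \neq b$ and $n+2$ entries.
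It is a suboperad, quasi-isomorphic to the chains on the little $n$-cubes operad \cite{MS03}.
The axioms determine this filtration as well.

\begin{corollary}
Among the irreducible and free operads of cochain operations with no non-zero binary operation of degree $n$, the operad $\cX_n$ is the largest.
\end{corollary}

\begin{proof}
The operad $\cX_n$ has these properties.
For any other such operad, Lemma~\ref{l:subsequence} gives $I_u \subseteq I_{a_n} = 0$ whenever $u$ has an alternating subsequence with $n+2$ entries.
\end{proof}

\section{Independence of the axioms}\label{s:independence}

\subsection{Removing acyclic}

The operads $\cX_n$ are irreducible and free, and they differ from $\cX$.

\subsection{Removing free}

Let $\cI(0) = k\eps$.
For $r \geq 1$, let $\cI(r)$ be spanned by the operations $\theta$ with the following two properties.
First, $\theta$ has positive degree or is a cycle of degree zero.
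Second, $\theta$ and $D\theta$ are irreducible, and so is every operation of positive arity obtained from them by applying $\eps$ to some factors.
Composites of irreducible operations of positive arity are irreducible, and an operation of arity zero and non-negative degree is a multiple of $\eps$.
It follows that $\cI$ is an irreducible operad of cochain operations containing $\cX$.

To see that $\cI$ is acyclic, let $\triangle_{\mathrm{AW}}$ be the Alexander--Whitney diagonal.
Let $\ast$ be the join on $\chains(\Delta^n)$, which sends two disjoint faces to their union, up to sign, and all other pairs to zero.
It has degree one and boundary $\eps \ot \id - \id \ot \eps$; see \cite{Med20a}.
For $\theta$ of arity $r \geq 1$ put
\[
H\theta = (\ast \ot \id^{\ot (r-1)}) (\id \ot \theta)\, \triangle_{\mathrm{AW}}.
\]
Then
\[
DH\theta + HD\theta = \theta - \big(\id \ot (\theta \circ_1 \eps)\big)\, \triangle_{\mathrm{AW}}.
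\]
The map $H$ preserves irreducibility.
Applying $\eps$ to the first factor of $H\theta$ gives zero, and applying it to any other factor commutes with $H$.
Together with the last identity, this shows that $H$ preserves $\cI(r)$.
Hence $\theta \mapsto \theta \circ_1 \eps$ is a homotopy equivalence $\cI(r) \to \cI(r-1)$, and $\cI$ is acyclic.

Finally, consider the binary operation $\theta$ of degree one that takes the value $1$ on the words $x_1^a\, x_{12}\, x_1^b\, x_{12}\, x_1^c$ with $a,b,c \geq 0$, and $0$ on all other words.
It satisfies the identity of Lemma~\ref{l:insertion}, so $D\theta$ is irreducible.
Unary operations of positive degree vanish, so applying $\eps$ to a factor of $\theta$ or $D\theta$ gives zero.
Thus $\theta \in \cI$.
It is non-zero and vanishes on all test words, so $\theta \notin \cX$.

\subsection{Removing irreducible}

For binary operations alone, irreducibility cannot be dropped \cite{Med18}.
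We do not know whether, for a whole operad, it follows from the other two axioms.

\section{Odd primes}\label{s:odd}

\subsection{Cup-$(r,i)$ constructions}

Identify $R$ with $\mathbb{Z}/r$ and let $\rho$ be the permutation $l \mapsto l+1$.
Put
\[
\tau_i = \rho - 1 \quad (i \text{ odd}),
\qquad
\tau_i = 1 + \rho + \dots + \rho^{r-1} \quad (i \text{ even}).
\]
A \emph{cup-$(r,i)$ construction} is a family of operations $\triangle_i$ of arity $r$ and degree $i \geq 0$ such that
\begin{equation}\label{e:cyclic}
\triangle_0[0] = [0]^{\ot r}, \qquad D\triangle_i = \tau_i\, \triangle_{i-1},
\end{equation}
where $\triangle_{-1} = 0$.
For $r = p$ prime and $k = \mathbb{F}_p$, these are the data from which Steenrod's operations are defined; see \cite{KM21}.

The construction is \emph{spinal} if every $\triangle_i$ is.
By Theorem~\ref{t:recognition}, this says that it lies in the operad singled out by the main theorem.
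Such a construction can still be changed by any homotopy inside $\cX(r)$, so we impose two more properties of Steenrod's cup-$i$ products.

The construction is \emph{left linear} if the dual cochain operations satisfy
\[
\triangle_i^\vee(f \smile \alpha_1, \alpha_2, \dots, \alpha_r) = f \smile \triangle_i^\vee(\alpha_1, \alpha_2, \dots, \alpha_r)
\]
for every $0$-cochain $f$.
Equivalently, the first factor of every summand contains the vertex $0$.

For an operation $\theta$, define $S\theta$ by $\pair{S\theta}{w} = \pair{\theta}{w\, x_R}$.
Appending the column $R$ adds a new last vertex to every factor.
So, up to signs, $S\theta$ is the operation $\theta$ computed on the suspension whose cone point comes last.
The construction is \emph{stable} if there is a unit $\kappa \in k$ with
\[
S\triangle_{i+r-1} = \kappa\, \triangle_i \qquad \text{for all } i \geq 0 .
\]

\subsection{Characterization}

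Let $\varphi_m \in E$ be the sum of all non-degenerate sequences $(u_0,\dots,u_m)$ in $\mathbb{Z}/r$ such that
\[
u_0 = 1, \qquad u_t = u_{t-1} + 1 \quad \text{whenever } t \geq 1 \text{ and } t \equiv m \pmod 2 .
\]
These chains form the classical comparison map from the periodic resolution of a cyclic group to its bar resolution.
In \cite{KM21,BM23} they are regarded as elements of the Barratt--Eccles operad.
Here we read them directly as surjections.

\begin{theorem}\label{t:odd}
Let $r = 2q+1 \geq 3$.
A spinal, left linear and stable cup-$(r,i)$ construction over $k$ exists if and only if $q!$ is invertible in $k$.
It is then unique, its constant is $\kappa = q!$, and
\[
\triangle_i = \frac{1}{q!}\, \theta_{\varphi_{i+r-1}} .
\]
In particular, for every odd prime $p$ there is exactly one such cup-$(p,i)$ construction over $\mathbb{F}_p$.
\end{theorem}

\begin{proof}
We use the model of Subsection~\ref{ss:model}.
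Since $r$ is odd, $\rho$ is an even permutation, so $\rho\theta_c = \theta_{\rho c}$ and $\rho x_R = x_R$.

Let $h \colon E \to E$ put an entry $1$ in front of a sequence.
It vanishes on sequences that begin with $1$.
We have $c = \bd hc + h\bd c$ if $c$ has positive degree, and also if $c$ has degree zero and its coefficients add up to zero.
The definition of $\varphi_m$ gives $\varphi_0 = (1)$ and $\varphi_m = h\tau_m\varphi_{m-1}$.
Since $\tau_m\tau_{m-1} = 0$, induction gives
\begin{equation}\label{e:phi}
\bd\varphi_m = \tau_m\varphi_{m-1}.
\end{equation}

Let $s \colon E \to E$ be dual to right multiplication by $\pi(x_R)$.
If the last $r$ entries of a sequence form a permutation of $R$, then $s$ deletes the last $r-1$ of them and multiplies by the sign of that permutation.
It sends all other sequences to zero.
Since $\pi(x_R)$ is a $\rho$-invariant cocycle, $s$ commutes with $\bd$ and $\rho$.
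By \eqref{e:model} we have $S\theta_c = \theta_{sc}$.

For a fixed $a$, a sequence $(a, c_1, c_1+1, \dots, c_q, c_q+1)$ is a permutation of $R$ exactly when $c_1,\dots,c_q$ are $a+1, a+3, \dots, a+r-2$ in some order.
These $q!$ permutations are all even.
Hence
\begin{equation}\label{e:sphi}
s\varphi_{m+r-1} = q!\, \varphi_m .
\end{equation}

\emph{Existence.}
Suppose $q!$ is invertible, and define $\triangle_i$ by the stated formula.
As $r-1$ is even, \eqref{e:phi} gives $D\triangle_i = \tau_i\triangle_{i-1}$ for $i > 0$.
The sequences in $\varphi_{r-2}$ are too short to be surjections, so $D\triangle_0 = 0$.
Equation~\eqref{e:sphi} gives both stability and $\pair{\triangle_0}{x_R} = 1$, which is the condition on $\triangle_0[0]$.
Each $\triangle_i$ is a combination of operations $\theta_u$ with $u_0 = 1$, so the construction is spinal and left linear.

\emph{Uniqueness.}
Let $\triangle$ satisfy the three axioms.
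By Theorem~\ref{t:recognition}, $\triangle_i = \theta_{c_i}$ with $c_i = \sum_u \pair{\triangle_i}{w_u}\, u$.
The first column of $w_u$ is $\{u_0\}$, so by left linearity every sequence in $c_i$ begins with $1$.
The same is true of $\psi_i = sc_i$, a chain of degree $i$.

We have $\psi_0 = \pair{\triangle_0}{x_R} \cdot (1) = \varphi_0$.
For $i>0$, Equation~\eqref{e:cyclic} shows that $\bd c_i - \tau_i c_{i-1}$ is a combination of sequences omitting a value.
These are annihilated by $s$, so $\bd\psi_i = \tau_i\psi_{i-1}$.
Since $h\psi_i = 0$, we obtain
\[
\psi_i = h\bd\psi_i = h\tau_i\psi_{i-1}.
\]
Thus $\psi_i = \varphi_i$ for all $i$, and stability gives
\[
\kappa\, \triangle_i = S\triangle_{i+r-1} = \theta_{\varphi_{i+r-1}} .
\]
Evaluating the case $i = 0$ on $x_R$ yields $\kappa = q!$, which is therefore invertible.
\end{proof}

\subsection{Comparison with known formulas}

Write $u$ for $\theta_u$.
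For $r = 3$ the construction is defined over $\mathbb{Z}$, and it begins with
\begin{gather*}
\triangle_0 = (1,2,3), \qquad \triangle_1 = (1,2,3,1), \\
\triangle_2 = (1,2,3,1,2) + (1,2,3,2,3) + (1,3,1,2,3).
\end{gather*}
For $r = 5$ it begins with $\triangle_0 = \tfrac12\big((1,2,3,4,5) + (1,4,5,2,3)\big)$.

The construction of \cite{KM21} starts from $\triangle_0 = (1,\dots,r)$ and obtains $\triangle_i$ by applying a contraction of $\cX(r)$ to $\tau_i\triangle_{i-1}$.
The values of that contraction are combinations of surjections $(1,2,\dots,l,\dots)$ in which $1,\dots,l-1$ occur once and $l$ is repeated.
Following \cite{BM23}, we call these surjections \emph{clean}.

\begin{corollary}
For $r = 3$, the construction of \cite{KM21} is the unique spinal, left linear and stable one.
For odd $r \geq 5$ it is spinal and left linear but not stable.
\end{corollary}

\begin{proof}
Let $r = 3$.
No non-zero combination of clean surjections is a cycle.
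Indeed, if $1$ is repeated in a clean $u$, then $d_0 u$ is a surjection that occurs in the boundary of no other clean surjection.
The only remaining clean surjection of a given degree is $(1,2,3,2,\dots)$, and no non-zero multiple of it is a cycle.

By \eqref{e:cyclic} and induction, two constructions therefore agree if they have the same $\triangle_0$ and their other terms are combinations of clean surjections.
The surjections in $\varphi_m$ with $m \geq 3$ are clean: they begin with $1$, and if $1$ is not repeated, then the condition at $t = 1$ or $t = 2$ forces $u_1 = 2$.
This proves the first claim.

For $r \geq 5$, the construction of \cite{KM21} consists of surjections beginning with $1$, so it is spinal and left linear.
Its $\triangle_0$ has one term instead of $q!$, so it is not stable by Theorem~\ref{t:odd}.
\end{proof}

\subsection{Actions that are not faithful}

\begin{corollary}\label{c:unfaithful}
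Let $k$ be $\mathbb{Z}$ or a field of positive characteristic.
Let $\cP$ be a differential graded operad with $\cP(0) = k$ for which all the maps $\cP(r) \to \cP(0)$ are quasi-isomorphisms.
Let $\cP \to \cZ$ be a morphism sending $1 \in \cP(0)$ to $\eps$.
If its image $\cO$ is irreducible and free, then $\cO = \cX$.
\end{corollary}

\begin{proof}
The results of Section~\ref{s:freeness} apply to $\cO$.
By Subsection~\ref{ss:higher}, it suffices to show that $I_{a_i} \not\subseteq \mathfrak{m}$ for every $i$ and every maximal ideal $\mathfrak{m}$.
Let $p$ be the characteristic of $k/\mathfrak{m}$, and take $r = p$.
The hypothesis on $\cP(p)$ lets us solve \eqref{e:cyclic} inductively in $\cP(p)$.
The image of a solution is a cup-$(p,i)$ construction $\triangle$ contained in $\cO \subseteq \cX$.

Since $\cX$ is acyclic, $\triangle$ is equivariantly homotopic modulo $\mathfrak{m}$ to the construction of Theorem~\ref{t:odd}, or to Steenrod's if $p = 2$.
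Modulo $\mathfrak{m}$, evaluation on $x_R^{\,n+1}$ vanishes on boundaries and on the image of each $\tau_j$, so it takes the same values on homotopic constructions.
Hence
\[
\pair{\triangle_{(p-1)n}}{x_R^{\,n+1}} \equiv \kappa^n \not\equiv 0 \pmod{\mathfrak{m}},
\]
with $\kappa = 1$ if $p = 2$.
So $I_u \not\subseteq \mathfrak{m}$ for some $u$ made of $n+1$ blocks that each list $R$.
For $n$ large, every such $u$ contains $a_i$, and Lemma~\ref{l:subsequence} applies.
\end{proof}

\section{Cup-$i$ products on simplices and cubes}\label{s:binary}

In this section $k = \Ftwo$, and $T$ is the transposition of two factors.
A \emph{cup-$i$ construction} is a family of natural binary operations $\triangle_i$ of degree $i \geq 0$ with $D\triangle_i = (1+T)\triangle_{i-1}$, where $\triangle_{-1}=0$.
An \emph{isomorphism} replaces some of the $\triangle_i$ by $T\triangle_i$.
We say that the construction is \emph{transposition free} if no $\triangle_i[n]$ has two distinct summands exchanged by $T$.
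For irreducible constructions this is the freeness axiom of \cite{Med18}.

The next lemma is a polynomial form of the argument with partition chains in \cite{Med18}.

\begin{lemma}\label{l:point}
Let $\lambda$ be a linear functional on $\Ftwo[t_0,\dots,t_m]$, and let $T$ act on this ring by $t_j \mapsto 1 + t_j$.
Suppose $\lambda(z)\,\lambda(Tz) = 0$ for every non-empty product $z$ of factors of the form $t_j$ or $1+t_j$.
Then $\lambda$ is zero or is the evaluation at a point of $\Ftwo^{m+1}$.
\end{lemma}

\begin{proof}
Put $c = \lambda(1)$.
The values $\lambda(t_j)$ and $\lambda(1+t_j)$ add up to $c$ and are not both $1$.
So there is a point $\xi$ such that $\mu = \lambda + c \cdot \mathrm{ev}_\xi$ vanishes on polynomials of degree at most one.

Suppose $\mu$ vanishes in degrees below $n$, where $n \geq 2$, and let $z = z_1 \cdots z_n$ be a product as in the statement.
Replacing a factor $z_j$ by $1 + z_j$ does not change $\mu(z)$, so we may assume that $z_1(\xi) = 0$ and $z_2(\xi) = 1$.
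Both $z$ and $Tz$ then vanish at $\xi$, and
\[
\lambda(z) = \mu(z) = \mu(Tz) = \lambda(Tz).
\]
By hypothesis this common value is zero.
Hence $\mu = 0$ by induction.
\end{proof}

\subsection{Simplices}

Let $\triangle$ be an irreducible and transposition free cup-$i$ construction.
A summand of $\triangle_i$ has $i+1$ columns $\{1,2\}$, with singletons in the $i+2$ gaps around them.
By Lemma~\ref{l:insertion}, $\triangle_i$ is given by a functional on $\Ftwo[t_0,\dots,t_{i+1}]$, where $x_1$ and $x_2$ in the $j$-th gap stand for $t_j$ and $1+t_j$.

By Lemma~\ref{l:point} this functional is zero or an evaluation.
So the singletons in each gap are all equal to one prescribed value, and $\triangle_i$ is both spinal and free in our sense.
By Theorem~\ref{t:recognition} and Corollary~\ref{c:ideals}, $\triangle_i$ is $0$, $\theta_{a_i}$ or $\theta_{b_i}$.
The relation $D\triangle_i = (1+T)\triangle_{i-1}$ shows that either all the $\triangle_i$ vanish or none does.
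This recovers the main theorem of \cite{Med18}.

\subsection{Cubes}

Now consider operations that are natural for semi-cubical sets, that is, cubical sets with face maps only.
The chains on the $n$-cube are $I^{\ot n}$, where $I$ has basis $0, 1, {\star}$ and $\bd{\star} = 0 + 1$.
A binary operation is an arbitrary family of chains in
\[
I^{\ot n} \ot I^{\ot n} \cong (I \ot I)^{\ot n}
\]
of the appropriate degrees.
Its summands are thus words in the nine letters $(00), (0{\star}), \dots, ({\star}{\star})$.

For simplices, irreducibility says that the two faces in each summand meet transversally \cite{Med18}.
We take this as the definition for cubes.
So a cubical operation is \emph{irreducible} if every letter of every summand contains a star.

\begin{theorem}\label{t:cubes}
Up to isomorphism, there is exactly one non-zero, irreducible and transposition free cup-$i$ construction on semi-cubical sets.
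The summands of its operation $\triangle_i$ are the words with exactly $i$ letters $({\star}{\star})$ in which each other letter is
\begin{itemize}
\item $(0{\star})$ or $({\star}1)$, if it is preceded by an even number of letters $({\star}{\star})$;
\item $({\star}0)$ or $(1{\star})$, if it is preceded by an odd number of them.
\end{itemize}
\end{theorem}

\begin{proof}
Write $y = ({\star}{\star})$.
A coface inserts the letter $(00)$ or $(11)$ into a word.
So, as in Lemma~\ref{l:dual},\[
\pair{D\theta}{w} = \pair{\theta}{dw},
\]
where the derivation $d$ annihilates $y$, sends each letter with one star to $y$, and satisfies
\begin{align*}
d(00) &= (0{\star}) + ({\star}0) + 1, & d(01) &= (0{\star}) + ({\star}1), \\
d(11) &= (1{\star}) + ({\star}1) + 1, & d(10) &= (1{\star}) + ({\star}0).
\end{align*}

\emph{Existence.}
Let $\Omega$ be the algebra of Subsection~\ref{ss:model} for $r = 2$.
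Send the letters without a star to $0$, and send
\[
(0{\star}),\ ({\star}1) \mapsto e_{(1)}, \qquad
({\star}0),\ (1{\star}) \mapsto e_{(2)}, \qquad
y \mapsto e_{(1,2)} + e_{(2,1)}.
\]
This defines a $T$-equivariant map of differential graded algebras.
Following it by evaluation on the sequence $(1,2,1,\dots)$ with $i+1$ entries gives the operation $\triangle_i$ of the statement.
For $i>0$ the boundary of this sequence is the sum of the two alternating sequences with $i$ entries, and for $i=0$ it is zero.
Hence $D\triangle_i = (1+T)\triangle_{i-1}$.
The three axioms can be read off from the formula.

\emph{Uniqueness.}
Let $\triangle$ satisfy the axioms.
Arguing as in Lemma~\ref{l:insertion}, $\triangle_i$ vanishes on $P\,(dz)\,Q$ for each of the four letters $z$ without a star.
Its summands have $i$ letters $y$.
It is therefore given by a functional on $\Ftwo[t_0,\dots,t_i]$, where, in the $j$-th gap, $(0{\star})$ and $({\star}1)$ stand for $t_j$, while $({\star}0)$ and $(1{\star})$ stand for $1+t_j$.
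By Lemma~\ref{l:point}, this functional is a scalar $c_i$ times an evaluation.

For $i \geq 1$, evaluating $D\triangle_i = (1+T)\triangle_{i-1}$ on the word $(0{\star})\, y^{i-1}$ gives $c_i = c_{i-1}$.
The construction is non-zero, so all $c_i$ equal $1$.
Let $(\xi_0,\dots,\xi_i)$ be the point corresponding to $\triangle_i$.
Evaluating the same relation on $y^j\,(0{\star})({\star}0)\,y^{i-1-j}$, for $0 \leq j < i$, gives
\[
(1 + \xi_{j+1}) + \xi_j = 0 .
\]
Thus the coordinates of the point alternate.
The two points with this property give the operation in the statement and its transpose.
\end{proof}

\end{document}
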